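\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Vect}{\mathbf{Vect}}
\DeclareMathOperator{\VectCon}{\mathbf{VectCon}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Dr}{\mathrm{Dr}}
\newcommand{\sm}{\mathrm{sm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{theoremA}{Theorem A}
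\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A Short Proof of the Classification of Lubin-Tate Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taylor proved that Lubin-Tate bundles on the Drinfeld symmetric space for $\GL_n(F)$ are classified by finite-dimensional smooth representations of $D^\times$, where $D$ is the division algebra of invariant $1/n$ over the $p$-adic field $F$. We give a short proof on a single Drinfeld covering, based on the fact that a smooth section over a connected component is determined by its value at one point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite extension $F/\mathbb{Q}_p$ with uniformiser $\pi$, an integer $n \geq 1$, and a complete extension $K$ of the completed maximal unramified extension $\breve{F}$ of $F$. Write $G = \GL_n(F)$ and $H = D^\times$, where $D$ is the central division algebra over $F$ of invariant $1/n$. The group $G$ acts on the \emph{Drinfeld symmetric space} $\Omega$, the complement of the $F$-rational hyperplanes in the rigid space $\bP^{n-1}_K$. The Drinfeld tower over $\Omega$ turns smooth representations of $H$ into $G$-equivariant vector bundles, and this paper is about which bundles arise in this way.

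\subsection{Lubin-Tate Bundles}
For $m \geq 1$, let $\sN_m \to \Omega$ be the finite Drinfeld covering of level $m$, and put $G_m = 1 + \pi^m M_n(\OO_F)$. Following Kohlhaase \cite{KOH}, a bundle $\sV \in \Vect^G(\Omega)$ is called \emph{Lubin-Tate of level $m$} if the $G_m$-invariants of
\[
\OO(\sN_m) \otimes_{\OO(\Omega)} \sV(\Omega)
\]
generate it over $\OO(\sN_m)$. These bundles form a full subcategory $\Vect^G_{\LT,m}(\Omega)$, and the union over all $m$ is denoted $\Vect^G_{\LT}(\Omega)$. Kohlhaase constructed an equivalence $\bD_{\Dr}$ onto this category from a category of $H$-equivariant \emph{Drinfeld bundles} on $\bP^{n-1}$, and a fully faithful functor $\Psi_H = \bD_{\Dr}(\OO_{\bP^{n-1}} \otimes_K -)$ on smooth representations of $H$. We give a new proof of the following theorem of Taylor \cite[Thm.\ A]{TAY}.

\begin{theoremA}
Kohlhaase's functor gives an equivalence
\[
\Psi_H \colon \Rep_K^{\sm}(H) \xrightarrow{\ \sim\ } \Vect^G_{\LT}(\Omega).
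\]
\end{theoremA}

The proof takes place on one geometrically connected component $X$ of $\sN_m$. An open subgroup of $G$ contains all small translations of the affine space containing $\Omega$, and their orbits are Zariski dense. Hence a section of $\sV$ over $X$ which is \emph{smooth}, meaning fixed by an open subgroup, vanishes everywhere as soon as it vanishes at one point. This gives the bound
\[
\dim_K \{\text{smooth sections over } X\} \leq \rank \sV,
\]
which we use three times. It forces $\SL_n(F)$ to fix all smooth sections, so that $G_m$-invariant generators extend to $G$-invariant generators on the whole covering. It shows that a $K$-basis of these generators satisfies no relations, which gives essential surjectivity. For $\sV = \OO_\Omega$ it gives full faithfulness.

\subsection{Earlier Work}
The proof in \cite{TAY} first identifies Lubin-Tate bundles with semilinear representations of $G \times H$ over an infinite product of fields, and then descends these to $K$. The identification rests on a general formalism \cite[\S\S2--3]{TAY}, whose hypotheses are checked using continuity of the action of $G$, logarithms of automorphisms and $\mathcal{D}$-modules \cite[\S4]{TAY}. Its central step \cite[Lem.\ 6.5]{TAY} passes to the limit over the tower and uses Kohlhaase's computation of the invariant functions at every level \cite[Thm.\ 2.8]{KOH}. Taylor notes that part of the formalism can be bypassed \cite[Rem.\ 6.9]{TAY}. That shortcut keeps the limit over the tower, the computation of invariants, the semilinear category and the descent to $K$. Here all of these are replaced by Lemma \ref{lem:point} and a comparison of ranks.

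One idea of our proof is taken from \cite[Lem.\ 6.5]{TAY}: finiteness of the smooth sections makes $\SL_n(F)$ act trivially on them. Taylor credits Kohlhaase with suggestions which simplified the proof there. Zariski density of orbits is a familiar tool, and Lemma \ref{lem:point} is an elementary counterpart of the irreducibility statement \cite[Cor.\ 4.2]{TAY}, whose proof differentiates the same translations. Related irreducibility results for $n=2$ are due to Dospinescu and Le Bras \cite[\S10.1]{DLB}. Our contribution is to derive the whole theorem from evaluation at one point.

Beyond the construction of the tower, the only property of it that we need is the description of its connected components (Fact \ref{fact:components}). This goes back to Boutot and Zink and is also an input to \cite{TAY}. No result of \cite{TAY} is used.

\subsection{Other Results}
In \cite[Thm.\ 6.15]{TAY}, Theorem A is stated together with its analogue for bundles with connection. This also follows from Lemma \ref{lem:point} (Corollary \ref{cor:connection}). We do not treat Theorems B and C of \cite{TAY}, which concern finite bundles and twists by characters.

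\subsection*{Outline of the Paper}
Section \ref{sect:tower} recalls the Drinfeld tower and the functor $\Psi_H$. Section \ref{sect:smooth} proves the bound on smooth sections, and Section \ref{sect:main} deduces Theorem A (Theorem \ref{thm:main}).

\subsection*{Conventions}
Objects of $\Rep_K$ and $\Rep_K^{\sm}$ are finite-dimensional. Equivariant structures are not assumed to be continuous. For a section $s$ of a vector bundle, $s(x)$ denotes its value in the fibre at $x$.

\section{The Drinfeld Tower}\label{sect:tower}

This section collects standard material, for which we refer to \cite[\S2, \S4]{KOH} and \cite[\S7]{TAY3}.

\subsection{Notation}
Fix $m \geq 1$. We use the subgroups $H_0 = \OO_D^\times$ and $H_m = 1 + \pi^m \OO_D$ of $H$, and the subgroups
\[
G^0 = {\det}^{-1}(\OO_F^\times), \qquad G^m = {\det}^{-1}(1 + \pi^m \OO_F) = \SL_n(F) \, G_m
\]
of $G$. The last equality holds because $\det(G_m) = 1 + \pi^m \OO_F$.

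Let $f \colon \sM_m \to \Omega$ be the Drinfeld covering of level $H_m$ over $K$. The group $G \times H/H_m$ acts on $\sM_m$, and $f$ is $G$-equivariant and $H$-invariant. The space $\sM_m$ is a disjoint union of pieces indexed by $\mathbb{Z}$, which are permuted simply transitively by each of $G/G^0$ and $H/H_0$. One piece is $\sN_m$, and $\sN_m \to \Omega$ is a finite \'etale Galois covering with group $H_0/H_m$.

Let $\breve{F}_m$ be the $m$th Lubin-Tate extension of $\breve{F}$, a finite extension.

\begin{fact}\label{fact:components}
If $K$ contains $\breve{F}_m$, there is a bijection $\pi_0(\sN_m) \cong \OO_F^\times/(1 + \pi^m \OO_F)$ under which $g \in G^0$ acts as multiplication by $\det(g)$.
\end{fact}

The description of the geometric components is due to Boutot and Zink \cite[Thm.\ 0.20]{BZ}; see also \cite[\S3]{TAY2}. The form above is \cite[Thm.\ 7.3]{TAY3}, where it is deduced from \cite[Prop.\ 2.7]{KOH}. It follows that, for such $K$, any connected component $X$ of $\sN_m$ has stabiliser $G^m$ in $G$, and
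\begin{equation}\label{eqn:components}
\sM_m = \bigsqcup_{g \in G/G^m} gX.
\end{equation}

\subsection{The Functor $\Psi_H$}
An $H/H_m$-equivariant bundle on $\sM_m$ is the same as an $H_0/H_m$-equivariant bundle on $\sN_m$, and so, by finite Galois descent, the same as a bundle on $\Omega$. By functoriality we obtain an equivalence
\begin{equation}\label{eqn:descent}
f^* \colon \Vect^G(\Omega) \xrightarrow{\ \sim\ } \Vect^{G \times H/H_m}(\sM_m),
\end{equation}
with quasi-inverse $(f_* -)^H$.

\begin{defn}\label{defn:psi}
For $W \in \Rep_K(H/H_m)$, put $\Psi_H(W) = (f_*\OO_{\sM_m} \otimes_K W)^H$. Thus
\begin{equation}\label{eqn:psi}
f^*\Psi_H(W) = \OO_{\sM_m} \otimes_K W,
\end{equation}
where $H$ acts diagonally and $G$ acts on the first factor.
\end{defn}

Every object of $\Rep_K^{\sm}(H)$ is trivial on some $H_m$, and the definition does not depend on the choice of $m$ because $\sM_{m'}/H_m = \sM_m$ for $m' \geq m$.

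\begin{remark}
This is the functor of \cite[Def.\ 6.10]{TAY}, and as explained there it agrees with Kohlhaase's. Indeed, the global sections of $\bD_{\Dr}(\OO_{\bP^{n-1}} \otimes_K W)$ are $(\mathbb{C}_\infty \otimes_K W)^H$ for a period ring $\mathbb{C}_\infty$ with $\mathbb{C}_\infty^{H_m} = \OO(\sM_m)$ \cite[\S4 (26), Thm.\ 4.3]{KOH}. Taking $H_m$-invariants first gives Definition \ref{defn:psi}.
\end{remark}

As $\Omega$ is a Stein space of finite dimension, any vector bundle $\sV$ on it is a direct summand of a free one of finite rank \cite[Appendix]{KOH}. Hence $\OO(\sN_m) \otimes_{\OO(\Omega)} \sV(\Omega) = (f^*\sV)(\sN_m)$, and these sections generate $f^*\sV$ over $\sN_m$. A Lubin-Tate bundle $\sV$ of level $m$ therefore has the following property, which is all that we shall use:
\begin{equation}\label{eqn:generated}
\text{the sheaf $(f^*\sV)|_{\sN_m}$ is generated by $(f^*\sV)(\sN_m)^{G_m}$.}
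\end{equation}
By (\ref{eqn:psi}), the bundle $\Psi_H(W)$ is Lubin-Tate of level $m$ for every $W \in \Rep_K(H/H_m)$, with invariant generators $1 \otimes w$.

\section{Smooth Sections of Equivariant Vector Bundles}\label{sect:smooth}

Throughout this section we assume that $K$ contains $\breve{F}_m$ and that $\sN_m$ has a $K$-rational point $x$. Both conditions hold after a finite extension of $K$. Let $X$ be the connected component of $x$, and let $\sE$ be a $G^m$-equivariant vector bundle on $X$.

Put $d = n-1$. The hyperplane at infinity is $F$-rational, so $\Omega$ is an open subspace of $\mathbb{A}^d$, with coordinates $z = (z_1, \dots, z_d)$. Let $T_k \subset \SL_n(F)$ be the group of unipotent matrices which act as the translations $z \mapsto z + a$ with $a \in \pi^k \OO_F^d$. Every open subgroup of $G$ contains $T_k$ for large $k$.

We need two basic facts about closed analytic subsets. The image of one under a finite morphism is closed analytic \cite[\S9.6.3]{BGR}, and has the same dimension. In a smooth connected rigid space, every one other than the whole space has strictly smaller dimension \cite[\S2.2]{CON}.

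\begin{lemma}\label{lem:point}
If $s \in \sE(X)$ is fixed by some $T_k$ and $s(x) = 0$, then $s = 0$.
\end{lemma}

\begin{proof}
The zero locus $Z$ of $s$ is a $T_k$-stable closed analytic subset of $X$ containing $x$. As $f \colon X \to \Omega$ is finite and equivariant, $f(Z)$ is a closed analytic subset of $\Omega$ containing $f(x) + \pi^k \OO_F^d$.

Increase $k$ so that $\Omega$ contains the closed polydisc $B$ with centre $f(x)$ and radius $|\pi|^k$, and identify $\OO(B)$ with $K\langle u_1, \dots, u_d \rangle$ by $z = f(x) + \pi^k u$. Any $\varphi \in \OO(B)$ which vanishes on $f(Z) \cap B$ then vanishes on $\OO_F^d$. The set $\OO_F$ is infinite, while a non-zero element of $K\langle u_1 \rangle$ has finitely many zeros by Weierstrass preparation. Applying this to one variable at a time gives $\varphi = 0$.

Therefore $B \subset f(Z)$, and $\dim Z = d = \dim X$. Since $X$ is smooth and connected, $Z = X$ and $s = 0$.
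\end{proof}

\begin{cor}\label{cor:smooth}
We have $\sE(X)^{G_m} = \sE(X)^{G^m}$, and this space has dimension at most $\rank \sE$ over $K$.
\end{cor}

\begin{proof}
Let $S \subset \sE(X)$ be the $G^m$-stable subspace of sections with open stabiliser. It contains $\sE(X)^{G_m}$. By Lemma \ref{lem:point}, evaluation at $x$ is injective on $S$, so $\dim_K S \leq \rank \sE$.

The kernel $N$ of the action of $G^m$ on $S$ is normal, and it is open because it is the intersection of the stabilisers of a finite basis. An elementary matrix $e_{ij}(a)$ is conjugate under a diagonal element of $\SL_n(F)$ to $e_{ij}(\pi^{2k}a)$, which lies in $N$ for large $k$. So $N$ contains all elementary matrices, and these generate $\SL_n(F)$. A section fixed by $G_m$ is therefore fixed by $\SL_n(F) \, G_m = G^m$.
\end{proof}

\section{Lubin-Tate Bundles on $\Omega$}\label{sect:main}

We now return to an arbitrary complete extension $K$ of $\breve{F}$. For $\sV \in \Vect^G(\Omega)$, put
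\[
\bW(\sV) = (f^*\sV)(\sM_m)^G.
\]
The group $H/H_m$ acts on this $K$-vector space, because the actions of $G$ and $H$ commute.

\begin{prop}\label{prop:basis}
Suppose that $\sV \in \Vect^G(\Omega)$ satisfies \emph{(\ref{eqn:generated})}. Then $\dim_K \bW(\sV) = \rank \sV$, and the natural $(G \times H)$-equivariant map
\[
\alpha \colon \OO_{\sM_m} \otimes_K \bW(\sV) \to f^*\sV
\]
is an isomorphism.
\end{prop}

\begin{proof}
Global sections and $G$-invariants commute with finite extension of $K$. Such an extension preserves (\ref{eqn:generated}), and the conclusion may be checked after making it. We may therefore take $K$ and $X$ as in Section \ref{sect:smooth}.

Put $\sE = f^*\sV$. By (\ref{eqn:components}), a $G^m$-invariant section $s$ over $X$ extends uniquely to a $G$-invariant section over $\sM_m$, given by $gs$ on $gX$. With Corollary \ref{cor:smooth}, this shows that restriction is an isomorphism
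\[
\bW(\sV) \xrightarrow{\ \sim\ } \sE(X)^{G^m} = \sE(X)^{G_m},
\]
and that $\dim_K \bW(\sV) \leq \rank \sV$. By (\ref{eqn:generated}) the right-hand side generates $\sE|_X$. Hence $\alpha$ is surjective over $X$, and by equivariance over every $gX$. It is thus a surjection of vector bundles whose source has rank at most that of its target. So the ranks are equal and $\alpha$ is an isomorphism.
\end{proof}

\begin{thm}\label{thm:main}
For each $m \geq 1$, the functors $\Psi_H$ and $\bW$ are quasi-inverse equivalences between $\Rep_K(H/H_m)$ and $\Vect^G_{\LT,m}(\Omega)$. Consequently $\Psi_H \colon \Rep_K^{\sm}(H) \to \Vect^G_{\LT}(\Omega)$ is an equivalence.
\end{thm}

\begin{proof}
Let $\sV \in \Vect^G_{\LT,m}(\Omega)$. By Proposition \ref{prop:basis}, $\bW(\sV)$ is finite-dimensional, and by (\ref{eqn:descent}) and (\ref{eqn:psi}) the map $\alpha$ descends to a natural isomorphism $\Psi_H(\bW(\sV)) \cong \sV$.

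For $\sV = \OO_\Omega$, Proposition \ref{prop:basis} says that $\OO(\sM_m)^G = K$. So for $W \in \Rep_K(H/H_m)$ we have, naturally in $W$,
\[
\bW(\Psi_H(W)) = (\OO(\sM_m) \otimes_K W)^G = \OO(\sM_m)^G \otimes_K W = W.
\]
The last assertion follows, as any two objects of $\Rep_K^{\sm}(H)$ are trivial on a common $H_m$ and every Lubin-Tate bundle has some level.
\end{proof}

This proves Theorem A. Since $\bD_{\Dr}$ is an equivalence, it also shows that $\OO_{\bP^{n-1}} \otimes_K -$ identifies $\Rep_K^{\sm}(H)$ with the category of Drinfeld bundles.

\begin{remark}
In \cite[Def.\ 5.2]{TAY} the Lubin-Tate condition takes the form that
\[
\OO_{\sN_m} \otimes_{K_m} (f^*\sV)(\sN_m)^{G_m} \to (f^*\sV)|_{\sN_m}, \qquad K_m = \OO(\sN_m)^{G_m},
\]
is an isomorphism. This implies (\ref{eqn:generated}). Conversely, (\ref{eqn:generated}) gives $f^*\sV \cong \OO_{\sM_m} \otimes_K \bW(\sV)$ by Proposition \ref{prop:basis}, and then both forms of the condition clearly hold. So the two definitions give the same category.
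\end{remark}

Finally, let $\VectCon^G_{\LT}(\Omega)$ be the category of Lubin-Tate bundles equipped with a $G$-equivariant integrable connection.

\begin{cor}\label{cor:connection}
Every Lubin-Tate bundle has exactly one $G$-equivariant connection, and the forgetful functor $\VectCon^G_{\LT}(\Omega) \to \Vect^G_{\LT}(\Omega)$ is an equivalence.
\end{cor}

\begin{proof}
The connection $\mathrm{d} \otimes 1$ on $\OO_{\sM_m} \otimes_K W$ is integrable, $(G \times H)$-equivariant and functorial in $W$, and it descends to $\Psi_H(W)$. By Theorem \ref{thm:main} it suffices to show that $\Psi_H(W)$ has no other $G$-equivariant connection. The pullback of any such connection differs from $\mathrm{d} \otimes 1$ by an element of $\Omega^1(\sM_m)^G \otimes_K \End_K(W)$, so we must show that every $G$-invariant $1$-form $\omega$ on $\sM_m$ is zero.

After a finite extension, take $K$, $X$ and $x$ as in Section \ref{sect:smooth}. As $f$ is \'etale, the forms $\mathrm{d}z_1, \dots, \mathrm{d}z_d$ are a basis of $\Omega^1_X$, and they are fixed by translations. Choose $c_i \in K$ such that $\omega - \sum_i c_i \, \mathrm{d}z_i$ vanishes at $x$. Lemma \ref{lem:point} gives $\omega|_X = \sum_i c_i \, \mathrm{d}z_i$. Pullback along a diagonal element of $G_m$ acting as $z \mapsto (1 + \pi^m)z$ multiplies this form by $1 + \pi^m$, and also fixes it. Hence $\omega|_X = 0$, and $\omega = 0$ by (\ref{eqn:components}).
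\end{proof}

\end{document}
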